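# An Asymptotic Approximation Scheme for Coordinated Motion Planning

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Coordinated Motion Planning, $k$ labeled robots on a rectangular grid must move in parallel, without collisions, to prescribed destinations. The goal is to minimize the number of time steps, called the makespan. The problem is NP-hard already for constant makespan, and the best known polynomial-time guarantee for arbitrary instances is a large constant factor.

We give an asymptotic approximation scheme. For every $\varepsilon>0$ there is a constant $C$ such that, on every grid whose sides are at least $C$, a schedule of makespan at most $(1+\varepsilon)\mathrm{OPT}+C$ can be computed in polynomial time. We assume nothing about the number or placement of the robots, and the grid may be completely full. The guarantee holds against the multicommodity flow relaxation, whose integrality gap therefore tends to $1$ as the grid and the makespan grow. As consequences, random instances on the $n\times n$ grid have optimal makespan $(2+o(1))n$ at every density, and a $(1+\varepsilon)$-approximation with no additive term can be computed in time subexponential in $k$.

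## 1 Introduction

How long does a crowd need to rearrange itself on a packed floor? Two things slow it down. The first is congestion: too many people need the same part of the floor at the same time. The second is coordination: even where there is enough room on average, individuals must get out of each other's way.

Coordinated Motion Planning (CMP), also known as Multi-Agent Path Finding, is the standard discrete model of this question. Robots occupy distinct points of an $n_1\times n_2$ grid and have distinct destinations. In one time step, each robot waits or moves to a neighboring gridpoint. No two robots may share a gridpoint or swap along an edge. The problem of minimizing the makespan is called CMP-M, and we write $\mathrm{OPT}$ for the optimum.

Eiben, Ganian and Kanj [8] showed that CMP-M is fixed-parameter tractable in the number of robots, and that it is NP-hard to decide whether $\mathrm{OPT}\le 26$. This leaves the case of many robots that travel long distances. There, the best guarantee for arbitrary instances is a large constant factor [7, 13]. Yu [12] named an approximation scheme as a goal, and Guo and Yu [10] ask how close to optimal polynomial-time algorithms can get.

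In this paper, we show that they can get within a factor of $1+o(1)$, because coordination is asymptotically free. We measure congestion by the least makespan $\mathrm{FRAC}$ of a *fractional* schedule. In such a schedule each robot chooses a random route, and each gridpoint holds at most one robot in expectation. This value is computable by linear programming and is at most $\mathrm{OPT}$.

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Given an instance of CMP-M on an $n_1\times n_2$ grid with $n_1,n_2\ge C_\varepsilon$, one can compute in time $f(\varepsilon)\cdot(n_1n_2)^{O(1)}$ a schedule of makespan at most*
$$(1+\varepsilon)\,\mathrm{FRAC}+C_\varepsilon\;\le\;(1+\varepsilon)\,\mathrm{OPT}+C_\varepsilon .$$

By the hardness result of [8], the additive term cannot be removed unless P = NP (see Section 5). Our constant $C_\varepsilon$ is very large, and we do not claim that the algorithm is practical.

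### 1.1 Related Work

Demaine, Fekete, Keldenich, Meijer and Scheffer [7] proved that $\mathrm{OPT}=O(d)$, where $d$ is the largest distance from a start to its destination. Yu [13] obtained a constant factor in higher dimensions as well. We use the theorem of [7] as a black box to correct small errors. A comparison with $d$ alone cannot give Theorem 1. If the left and right halves of a full $n\times n$ grid are exchanged by translations, then $d=n/2$. However, all $n^2$ robots must visit a middle column, so $\mathrm{FRAC}\ge n-1$.

Guo and Yu [10] obtained small constants by combining row and column shuffles with dedicated lanes. Their makespan on a full grid with $n_1\ge n_2$ is $4n_1+8n_2$. For random instances on square grids, their asymptotic ratio is $1.5$ at density up to $1/2$ and $6$ at full density. The parameterized study begun in [8] has been continued for the total traveled length, on graphs of bounded treewidth [6] and on discretized polygons [5].

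The time-expanded flow formulation of CMP, and the use of flow integrality for unlabeled robots, are due to Yu and LaValle [14, 15]. Fluid relaxations are known to be asymptotically tight for packet routing with buffers [2], whereas a gridpoint has no buffer. Fractional schedules are a discrete analogue of Brenier's generalized incompressible flows [4], and Theorem 1 is similar in spirit to Shnirelman's approximation of such flows in dimension at least three [11]. Our crossings use diagonal stripes, as in the free-flowing phase of the Biham–Middleton–Levine traffic model [3]. Geft [9] also uses diagonals to separate robots that move in two directions.

### 1.2 High-Level Overview of Our Results and Contributions

A fractional schedule can send four streams through one region, in four directions, at full speed and with total density $1$. Letting horizontal and vertical traffic take turns would lose a factor of $2$. On a full grid there is also no spare room to absorb rounding errors. We overcome these difficulties in three steps.

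First, we divide the grid into large cells and blur the fractional schedule by a random shift. After rounding, this gives a sequence of configurations between which the traffic varies slowly from cell to cell. We call each such transition a *smooth leg* (Section 4).

Second, for each leg we construct a collision-free motion of unlabeled *vehicles* (Section 3.2). Opposite directions are placed in different bands, so only two streams meet wherever bands cross. Two perpendicular streams can cross at full speed and full density if each diagonal belongs to one of them. All remaining connections are made by a fractional flow on a small part of the grid, which we round using flow integrality. Most vehicles then travel straight at almost full speed.

Third, the robots ride these vehicles, and change vehicles within their cells during short pauses (Section 3.3). A few robots are carried the wrong way. We give them priority from then on, so that this happens to each robot at most once per leg. The remaining error is small for *every* robot and can be corrected using [7].

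Section 5 derives three consequences. Every instance can be solved in $(1+o(1))(n_1+2n_2)$ steps as the sides grow. Random instances on square grids can be solved with ratio $1+o(1)$ at every density. Finally, the additive term in Theorem 1 can be removed in time $2^{O_\varepsilon(\sqrt k)}(n_1n_2)^{O(1)}$.

## 2 Preliminaries and Problem Definition

The grid has gridpoints $V=\{0,\dots,n_1-1\}\times\{0,\dots,n_2-1\}$, where $n_1\ge n_2\ge3$. We call its four sides *walls*. Distances are Manhattan distances, and "polynomial" means polynomial in $n_1n_2$.

A *configuration* places the robots on distinct gridpoints. A *route* of duration $T$ is a sequence of $T+1$ gridpoints in which consecutive entries are equal or adjacent. Two routes *conflict* if they occupy the same gridpoint at the same time, or traverse an edge in opposite directions in the same step. As in [7, 8, 10], a robot may enter a gridpoint that another robot is leaving. A *schedule* of makespan $T$ consists of pairwise non-conflicting routes of duration $T$, one for each robot.

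> **CMP-M**
> **Given:** A grid, a start configuration and a destination configuration.
> **Task:** Find a schedule of minimum makespan from the first configuration to the second.

**Definition 2.** A *fractional schedule* of makespan $T$ gives each robot a probability distribution over routes of duration $T$ from its start to its destination. At each time, the expected number of robots on each gridpoint must be at most $1$. The least such $T$ is $\mathrm{FRAC}$.

For a given $T$, this is a multicommodity flow problem in the time-expanded grid. Linear programming and path decomposition yield a solution with polynomially many routes. Clearly $d\le\mathrm{FRAC}\le\mathrm{OPT}$.

**Fact 3** ([7]). *On a fully occupied rectangular grid with both sides at least $3$, a schedule of makespan $O(d)$ can be computed in polynomial time.*

In particular, inside a rectangle with sides between $3$ and $O(b)$, any configuration can be turned into any other in $O(b)$ steps, by filling the empty gridpoints with dummy robots. We call this *rearranging* the rectangle.

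A *$b$-tiling* splits dimension $i$ into $K_i=\max(1,\lfloor n_i/b\rfloor)$ intervals whose lengths differ by at most one. The products of these intervals are the *cells*. We identify them with the elements of $\mathcal C=\{0,\dots,K_1-1\}\times\{0,\dots,K_2-1\}$. We write $|c|$ for the number of gridpoints of a cell $c$, and $P(c)$ for the number of robots that a configuration $P$ places in it.

To *pad* two configurations $P,Q$, we add to each cell $c$ exactly $|c|-\max(P(c),Q(c))$ dummy robots that start and end in $c$. Afterwards every cell is full in $P$ or in $Q$. A schedule for the padded instance yields one for the original instance.

**Definition 4.** A *fluid* of duration $\tau$ consists of occupancies $o_0,\dots,o_\tau\colon V\to[0,1]$ and flows $f_t(u,v)=-f_t(v,u)$ on the grid edges, for $0\le t<\tau$, such that
$$\sum_v\max(f_t(u,v),0)\le o_t(u)\qquad\text{and}\qquad o_{t+1}(u)=o_t(u)-\sum_v f_t(u,v).$$
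The first sum is the *outflow* of $u$, and the second is its *net outflow*. A *fleet* is a set of pairwise non-conflicting routes, called *vehicles*.

**Lemma 5.** *Suppose that a fluid has integer totals $o_0(c)$ and $o_\tau(c)$ in every cell $c$. Then one can compute a fleet with these numbers of vehicles in each cell at times $0$ and $\tau$. A vehicle moves from $u$ to $v$ at time $t$ only if $f_t(u,v)>0$, and some vehicle does so whenever $f_t(u,v)=1$.*

*Proof.* Form the time-expanded network, with a node $(u,t)$ of capacity $1$ for each gridpoint and time. The fluid sends $\max(f_t(u,v),0)$ from $(u,t)$ to $(v,t+1)$, and the rest of $o_t(u)$ to $(u,t+1)$. For each cell, attach a source of supply $o_0(c)$ to its gridpoints at time $0$, and a sink of demand $o_\tau(c)$ at time $\tau$.

By flow integrality, we can round the value on each arc up or down and obtain an integral flow. Its paths are the vehicles. They never swap, since $f_t(u,v)$ and $f_t(v,u)$ are not both positive. ∎

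Fact 3 is stated in [7] for partly occupied grids as well. We include a derivation, since it illustrates how we use fleets.

**Lemma 6.** *For every instance, a schedule of makespan $O(d)$ can be computed in polynomial time.*

*Proof.* Let $P,Q$ be the two configurations. Take a $16d$-tiling and pad. Send each robot from its start cell to its destination cell, horizontally first. Let $\Phi(c,c')$ be the net number of robots that pass from $c$ to an adjacent cell $c'$.

If their common side has length $\sigma$, then $|\Phi(c,c')|\le d\sigma\le |c|/16$. Indeed, a robot crossing a vertical side starts within distance $d$ of it, and one crossing a horizontal side ends within distance $d$ of it. Hence $|P(c)-Q(c)|\le|c|/4$, and so $P(c),Q(c)\ge\frac34|c|$.

Let $\tau=6d$. Let the occupancy be uniform on each cell and change linearly in time from $P(c)/|c|$ to $Q(c)/|c|$. Put flow $\Phi(c,c')/(\tau\sigma)$ on each edge from $c$ to $c'$. Inside a cell, interpolate linearly along each row and column, using the value $0$ at walls. Each gridpoint of $c$ then has net outflow $(P(c)-Q(c))/(\tau|c|)$ and outflow at most $4/6$. So this is a fluid.

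Rearrange the cells to put the robots on the vehicles given by Lemma 5, and run the fleet. Now every robot is within $O(d)$ of its destination, and each cell holds $Q(c)$ robots. Match the empty gridpoints of each cell to those that are empty in $Q$, and apply Fact 3. ∎

## 3 Executing a Smooth Leg

In this section, we show that slowly varying traffic can be routed at almost full speed.

Fix an integer $q\ge10$ and let $J=q(q-1)$. Let $\mu=1/m$, where the integer $m$ is sufficiently large in terms of $q$. Let $b$ be sufficiently large in terms of $q$ and $\mu$. The notation $O(\cdot)$ hides absolute constants, and $O_q(\cdot)$ hides constants that depend only on $q$. We assume $n_2\ge 2b/\mu$ and fix a $b$-tiling. All sides of cells then lie between $b$ and $(1+\mu)b$.

We handle the walls by reflection. Let $\Gamma$ be the group generated by the reflections of $\mathbb Z^2$ in the lines $x=-\frac12$, $x=K_1-\frac12$, $y=-\frac12$ and $y=K_2-\frac12$. Write $\hat g$ for the linear part of $g\in\Gamma$, which only changes signs. Each $z\in\mathbb Z^2$ equals $gc$ for a unique $g\in\Gamma$ and $c\in\mathcal C$. We set $\pi(z)=c$. The *folding map* $\pi$ does not increase distances.

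**Definition 7.** A *leg* consists of configurations $P,Q$ and, for each robot, a *type* $D\in\mathbb Z^2$ with $\|D\|_1\le J$. A robot of type $D$ that is in cell $c$ in $P$ must be in cell $\pi(c+D)$ in $Q$. Its *images* are the pairs $(gc,\hat gD)$ for $g\in\Gamma$.

Let $N(z,D)$ be the number of robots with image $(z,D)$. The leg is *smooth* if $|N(z,D)-N(z',D)|\le\mu b^2$ for all $D$ and all adjacent $z,z'\in\mathbb Z^2$.

We will execute a smooth leg in $q$ *rides*. In each ride, a robot tries to advance $q$ cells in one of the four directions $S=\{\rightarrow,\leftarrow,\uparrow,\downarrow\}$, which we regard as unit vectors.

### 3.1 The Demand for Vehicles

Fix a smooth leg. A robot that ends in $c$ has exactly one image $(z,D)$ with $z+D=c$. Thus $P(c)=\sum_DN(c,D)$ and $Q(c)=\sum_DN(c-D,D)$, and these numbers differ by $O_q(\mu b^2)$.

Pad the leg and give the dummies type $0$. From now on they count as robots. The number of dummies changes by $O_q(\mu b^2)$ between adjacent cells. So, for adjacent $z,z'$ and every cell $c$,
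$$|N(z,D)-N(z',D)|=O_q(\mu b^2),\qquad P(c),\,Q(c)=|c|-O_q(\mu b^2).\tag{1}$$

For a type $D$ and a direction $s$, define
$$\alpha_s(D)=\frac{\max(D\cdot s,0)}{q^2}+\frac14\Big(1-\frac{\|D\|_1}{q^2}\Big),\qquad \rho_s(c)=\frac1{b^2}\sum_D\alpha_s(D)\,N(c,D).$$
The four numbers $\alpha_s(D)$ are at least $1/(4q)$, sum to $1$, and satisfy $\sum_s\alpha_s(D)\,s=D/q^2$. In effect, a robot spends its spare time moving equally in all four directions. By (1), for adjacent cells $c,c'$,
$$\rho_s(c)\ge\frac1{5q},\qquad\sum_s\rho_s(c)=1+O_q(\mu),\qquad|\rho_s(c)-\rho_s(c')|=O_q(\mu).\tag{2}$$

Next, we give each robot a *word* $s_1\dots s_q$ of directions. For a type $D$, write $4q^2$ letters around a circle in four contiguous blocks, in uniformly random order, where the block of $s$ has $4q^2\alpha_s(D)$ letters. Starting at a uniformly random position, read every $4q$-th letter. The resulting random word has three properties:

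- Each $s_j$ equals $s$ with probability $\alpha_s(D)$.
- The letter $s$ occurs $q\alpha_s(D)\pm1$ times, so $\|q(s_1+\dots+s_q)-D\|_1\le4q$.
- Applying $\hat g$ to a random word for $D$ gives a random word for $\hat gD$.

Among the robots with the same start cell and type, we distribute words so that each word is used its expected number of times, rounded up or down.

A robot starting in cell $c_0$ has *planned positions* $y_j=c_0+q(s_1+\dots+s_j)\in\mathbb Z^2$. If $y_{j-1}=gc$ with $c\in\mathcal C$, we say that it *requests* $(c,\hat g^{-1}s_j)$ for ride $j$.

**Lemma 8.** *For each ride, at most $(\rho_s(c)+O_q(\mu))b^2$ robots request $(c,s)$.*

*Proof.* Give each image of a robot the correspondingly reflected word. The robots that request $(c,s)$ for ride $j$ correspond to the images with $y_{j-1}=c$ and $s_j=s$.

Fix a type $D$ and a word with $s_j=s$ that has probability $\theta$ for $D$. The relevant images start at $z=c-q(s_1+\dots+s_{j-1})$. Their number is $\theta N(z,D)\pm1=\theta N(c,D)+O_q(\mu b^2)$, by (1). Summing over the $O_q(1)$ types and words proves the lemma. ∎

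We also need the exact net traffic between cells. Send each robot from $c_0$ to $c_0+D$ in $\mathbb Z^2$, horizontally first, and fold this path by $\pi$. Let $\Phi(c,c+s)$ be the net number of robots that pass from $c$ to $c+s$. If $c+s\notin\mathcal C$, set it to $0$.

In both cases, $\Phi(c,c+s)$ is the net number of images whose paths cross the edge from $c$ to $c+s$. At a wall this holds by symmetry. By (1), that number is $\sum_D(D\cdot s)N(c,D)+O_q(\mu b^2)$. Therefore
$$\Phi(c,c+s)=q^2\big(\rho_s(c)-\rho_{-s}(c)\big)b^2+O_q(\mu b^2),\qquad\sum_s\Phi(c,c+s)=P(c)-Q(c).\tag{3}$$
In particular, $\rho_s(c)-\rho_{-s}(c)=O_q(\mu)$ whenever $c+s\notin\mathcal C$.

### 3.2 Constructing the Fleet

Let $\lambda$ be a multiple of $2m$ nearest to $\mu^{1/4}b$, and set
$$w=\lceil\mu^{1/2}b\rceil,\quad A=\lfloor b/\lambda\rfloor-4,\quad b'=A\lambda,\quad \ell=\lceil qb^2/b'\rceil,\quad\tau=q\ell .$$
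Thus $m\ll w\ll\lambda\ll b$. Moreover, $b'=b-O(\lambda)$ and $\ell=qb+O_q(\lambda)$. We construct a fluid of duration $\tau$, and each of the $q$ rides will consist of $\ell$ consecutive steps.

**Layout of a cell.** A cell $c$ decomposes into concentric rings of gridpoints. The outermost $w$ rings form its *frame*, and the rest is its *interior*.

Skip the lowest $2\lambda$ rows and divide the next $b'$ rows into $A$ *strips* of $\lambda$ rows each. At least $2\lambda$ rows remain at the top. Divide each strip into *lanes* of $m$ rows. From bottom to top, a strip consists of:

- one idle lane,
- a *band* of $a$ lanes with direction $\rightarrow$,
- two idle lanes,
- a *band* of $a'$ lanes with direction $\leftarrow$,
- one idle lane.

Here $a+a'=\lambda/m-4$, and we choose $a$ so that
$$\frac{a}{a+a'}=\frac{\rho_\rightarrow(c)}{\rho_\rightarrow(c)+\rho_\leftarrow(c)}+O_q(\mu).$$
If $c$ touches the left or right wall, we take $a=a'$, as (2) and (3) allow. We divide the columns into strips, lanes and bands in the same way, using $\rho_\uparrow$ and $\rho_\downarrow$.

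Let $p=p(c)$ be a multiple of $1/m$ nearest to $\rho_\rightarrow(c)+\rho_\leftarrow(c)$. By (2), both $p$ and $1-p$ are at least $1/(3q)$. Let $X_c(y)$ be $p$ or $-p$ if row $y$ lies in a band with direction $\rightarrow$ or $\leftarrow$, respectively, and $0$ otherwise.

**Flow in the interior.** Interior gridpoints have occupancy $1$ at all times. Initially, each horizontal edge of row $y$ with an endpoint in the interior carries $X_c(y)$ to the right. Similarly, the columns of vertical bands carry $1-p$ in their direction. We make three modifications.

*Plazas.* A *plaza* is the intersection of a horizontal band and a vertical band. Let their directions be $(\sigma_1,0)$ and $(0,\sigma_2)$. Call a gridpoint $(x,y)$ *horizontal at time $t$* if
$$(\sigma_1x+\sigma_2y-t)\bmod m<pm,$$
and *vertical* otherwise. On the edges with an endpoint in the plaza, we replace the flow by the following rule. A horizontal gridpoint sends one unit to $(x+\sigma_1,y)$, and a vertical gridpoint sends one unit to $(x,y+\sigma_2)$. The other such edges carry nothing.

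The two possible predecessors of a gridpoint have the same value of $\sigma_1x+\sigma_2y$. Hence each gridpoint of the plaza receives exactly one unit and sends exactly one unit. The quantity $\sigma_1x+\sigma_2y-t$ is preserved by a move, so a unit keeps its direction throughout the plaza.

*Collars.* Where a horizontal lane enters or leaves a plaza, exactly $pm$ of its $m$ rows carry one unit at each time. We use the adjacent $m\times m$ square of the lane, called a *collar*, to convert this pattern into flow $p$ on every row.

Any $pm$ gridpoints on one side of the square can be linked to any $pm$ gridpoints on the opposite side by vertex-disjoint paths. This follows from Menger's theorem: a set of fewer than $pm$ gridpoints misses some column, a row meeting the first set, and a row meeting the second. On the collar we use the average of such linkages over all $pm$-subsets of the side facing away from the plaza.

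Vertical lanes are treated in the same way, with $1-p$ in place of $p$. Because of the idle lanes, the collars are disjoint from each other and from the plazas.

*U-turns.* Suppose that $c$ touches the right wall. Since $a=a'$, each horizontal strip is symmetric about its midline. Join the $i$-th row below the midline, if it lies in a band, to the $i$-th row above it. The connection runs along the $i$-th column to the right of the last vertical strip and carries flow $p$. Remove the flow to the right of these connections. The connections are nested and disjoint, and they avoid the frame because $i\le\lambda/2$. The other walls are treated symmetrically.

At every interior gridpoint, inflow now equals outflow and is at most $1$. In particular, the total net flow from the interior into the frame is zero.

**Flow in the frames.** It remains to join neighboring cells and to make the net flow between them exact.

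**Lemma 9.** *The flow in the interiors extends to a fluid of duration $\tau$ with cell totals $P(c)$ at time $0$ and $Q(c)$ at time $\tau$.*

*Proof.* Let $c'$ be the right neighbor of $c$. Vertical neighbors are treated symmetrically. By the choice of $p$, $a$ and $\ell$, and by (3), both $\sum_yX_c(y)$ and $\Phi(c,c')/\tau$ equal
$$b'\big(\rho_\rightarrow(c)-\rho_\leftarrow(c)\big)+O_q(\mu b).$$
Hence there is a number $\kappa=O_q(\mu)$ such that $h(y)=X_c(y)+\kappa$, summed over the $b'$ rows of the strips, gives exactly $\Phi(c,c')/\tau$.

The strips of $c$ and $c'$ occupy the same rows. By (2), their bands differ in only $O_q(\mu b)$ rows in total, and $|p(c)-p(c')|=O_q(\mu)$. Therefore
$$\sum_y|h(y)-X_c(y)|+\sum_y|h(y)-X_{c'}(y)|=O_q(\mu b).\tag{4}$$

In each row $y$ of a strip, put flow $h(y)$ on the edge from $c$ to $c'$. Across the frame of $c$, let the flow change linearly from $X_c(y)$ to $h(y)$. Across the frame of $c'$, let it change linearly from $h(y)$ to $X_{c'}(y)$. No flow crosses a frame on a side that lies at a wall.

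Each of the $w$ rings of a frame receives a $1/w$ share of each of these changes. The interior contributes zero net flow, so by (3) each ring of $c$ has total net outflow $(P(c)-Q(c))/(w\tau)$. By (4), the absolute values of the net outflows on a ring sum to $O_q(\mu b/w)=O_q(\sqrt\mu)$.

Give each ring a deficit from full occupancy of $(|c|-P(c))/w$ at time $0$ and $(|c|-Q(c))/w$ at time $\tau$. Spread the deficit evenly over the ring and interpolate linearly in time. A ring has at least $b$ gridpoints, so by (1) all occupancies are $1-O_q(\sqrt\mu)$.

These occupancies require a total net outflow of $(P(c)-Q(c))/(w\tau)$ from each ring, which is exactly what we have. So the differences between required and actual net outflows sum to zero on each ring, and their absolute values sum to $O_q(\sqrt\mu)$. We correct them by adding a flow along the ring, of magnitude $O_q(\sqrt\mu)$ on each edge.

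Finally, we check the outflows. A frame gridpoint never lies in both a horizontal and a vertical strip. Before the correction, it therefore had flow on at most two edges, which are collinear. The two values differ by $O(1/w)$ and have magnitude at most $1-\frac1{3q}+O_q(\mu)$. Its outflow after the correction is thus at most $1-\frac1{3q}+O_q(\sqrt\mu)$. For small $\mu$, this is less than its occupancy. ∎

Apply Lemma 5 to this fluid. The resulting fleet follows the rule in the plazas exactly. We have little control over it in the frames, but the next lemma shows that this affects few vehicles.

**Lemma 10.** *For every ride $j$ and cell $c$, there are four disjoint sets $B_j(c,s)$ of vehicles, one for each $s\in S$, with*
$$|B_j(c,s)|\ge\big(\rho_s(c)-O_q(\mu^{1/8})\big)b^2 .$$
*Every vehicle in $B_j(c,s)$ begins the ride in $c$ and ends it in $\pi(c+qs)$.*

*Proof.* Consider the vehicles that begin the ride in a plaza of $c$ and move in direction $s$. For $s=\,\rightarrow$, their number is
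$$p\cdot Ama\cdot A(\lambda-4m)=\big(\rho_\rightarrow(c)-O_q(\mu^{1/4})\big)b^2.$$
The other directions are analogous. During the ride, these vehicles stay within a fixed set of $O(q^2)$ cells. We discard three small groups of them.

For two horizontally adjacent cells and one strip, take the rows that have direction $\rightarrow$ in both cells. These rows, restricted to the $2w$ frame columns between the two interiors, form a rectangle that we call a *passage*. Define passages for the other directions likewise. An edge is *critical* in either of two cases:

- It leaves a passage perpendicularly to the direction of the passage.
- It carries flow between an interior and a frame, and has no endpoint in a passage.

Each cell has $O(wA)+O_q(\mu b)=O_q(\mu^{1/4}b)$ critical edges. At most one vehicle uses an edge per step, so only $O_q(\mu^{1/4}b^2)$ of our vehicles use a critical edge during the ride. We discard them.

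Vehicles move only along edges of positive flow. A remaining vehicle that leaves a plaza is therefore confined to its lane until it reaches the next plaza, a U-turn or a passage. It can leave a passage only at the forward end, into a band of the same direction. Hence all its steps from plaza gridpoints are in direction $s$, except that this direction is reversed after a U-turn. There is at most one U-turn, since $K_1,K_2\ge2/\mu$, and it occurs within distance $O(\lambda)$ of a wall.

Each cell has $O(\lambda b)=O(\mu^{1/4}b^2)$ gridpoints outside the plazas. So our vehicles spend $O_q(\mu^{1/4}b^3)$ steps on such gridpoints in total. We discard the $O_q(\mu^{1/8}b^2)$ vehicles that spend more than $\mu^{1/8}b$ steps there.

Each remaining vehicle ends within $O_q(\mu^{1/8}b)$ of the point reached by traveling distance $qb$ from its start in direction $s$, reflecting at the wall. Any $q$ consecutive cells have total length $qb+O_q(\mu b)$. Thus the vehicle ends in $\pi(c+qs)$ unless it starts within distance $O_q(\mu^{1/8}b)$ of the boundary of $c$. We discard these $O_q(\mu^{1/8}b^2)$ vehicles too, and let $B_j(c,s)$ be the rest. ∎

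### 3.3 Assigning Robots to Vehicles

Lemmas 8 and 10 show that supply almost meets demand. We can now prove the main result of this section.

**Theorem 11.** *For every smooth leg, a schedule from $P$ to $Q$ of makespan at most $q^2b+O(qb)$ can be computed in polynomial time.*

*Proof.* Initially, each cell contains equally many robots and vehicles. Before each ride, we stop the fleet and rearrange all cells in parallel, so that each robot occupies a vehicle of our choice in its cell. This takes $O(b)$ steps. The robots then follow their vehicles for $\ell$ steps.

For each robot we maintain a point $z_j\in\mathbb Z^2$ such that $\pi(z_j)$ is its cell after ride $j$. We start with $z_0=y_0$. Write $z_{j-1}=gc$ with $c\in\mathcal C$. For ride $j$, the robot *wants* a vehicle from $B_j(c,\hat g^{-1}s_j)$.

If it gets one, we set $z_j=z_{j-1}+qs_j$. Otherwise we say that it is *bumped*. It then takes any leftover vehicle and arrives in some cell $c'$, and we set $z_j=gc'$. Since $\ell\le2qb$, being bumped changes $z_j-y_j$ by $O(q)$.

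In each cell, we first serve the robots that were bumped in an earlier ride, and then as many others as possible. Let $u_j$ be the maximum number of previously bumped robots in a cell before ride $j$. Thus $u_1=0$.

If $u_j\le b^2/(6q)$, then all previously bumped robots are served, by (2) and Lemma 10. Every other robot has $z_{j-1}=y_{j-1}$, so it wants what it requested. By Lemmas 8 and 10, at most $u_j+O_q(\mu^{1/8}b^2)$ of these are bumped in each cell. A cell receives vehicles from $O(q^2)$ cells, so
$$u_{j+1}\le O(q^2)\cdot\big(2u_j+O_q(\mu^{1/8}b^2)\big).$$
There are only $q$ rides. By induction, $u_j=O_q(\mu^{1/8}b^2)\le b^2/(6q)$ for all $j\le q$, provided that $\mu$ is small enough in terms of $q$. Hence no robot is bumped twice.

Consider a robot with start cell $c_0$ and type $D$. Its point $z_q$ is within $O(q)$ of $y_q$, and $y_q$ is within $4q$ of $c_0+D$. So the robot is within distance $O(qb)$ of its position in $Q$, and Lemma 6 brings all robots there in $O(qb)$ steps. The total makespan is $q\ell+O(qb)=q^2b+O(qb)$. ∎

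## 4 From Fractional Schedules to Smooth Legs

We now cut a fractional schedule of makespan $T$ into smooth legs. Keep $q$ and $\mu$ as in Section 3. Let the integer $M\ge\max(q^2,4/\mu)$ be sufficiently large in terms of $q$ and $\mu$. The notation $O_M(\cdot)$ hides constants that depend on $q$, $\mu$ and $M$. Set
$$b=\big\lfloor\min(n_2,\,T/q)/M\big\rfloor .$$
We assume that $n_2$ and $T$ exceed a sufficiently large constant. Then $b$ is as large as we need, and $n_2\ge2b/\mu$.

Let $L=(J-4)b$ and $Z=\lceil T/L\rceil$, and let $t_j=\min(jL,T)$ for $0\le j\le Z$. The cells that a route occupies at times $t_j$ and $t_{j+1}$ are at distance at most $J-2$ in $\mathcal C$.

For $U\subseteq\mathcal C$, let $\mathrm{cap}(U)=\sum_{c\in U}|c|$. Let $\partial U$ be the set of edges of the cell grid between $U$ and $\mathcal C\setminus U$.

### 4.1 Computing a Plan

We first choose cells for the robots, allowing the cells to be slightly overfull.

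**Definition 12.** A *plan* gives each robot cells $c_0,\dots,c_Z$ and types $D_0,\dots,D_{Z-1}$ such that, for every $j$:

1. $\|D_j\|_1\le J-2$ and $c_{j+1}=\pi(c_j+D_j)$.
2. The image counts $N_j(z,D)$ of the pairs $(c_j,D_j)$ change by at most $\mu b^2/2$ between adjacent $z\in\mathbb Z^2$.
3. For every $U\subseteq\mathcal C$, the number $\nu_j(U)$ of robots with $c_j\in U$ is at most $\mathrm{cap}(U)+O_M(b)\,|\partial U|$.
4. The gridpoints of $c_0$ and $c_Z$ are within distance $O(T/q)$ of the robot's start and destination, respectively.

The following observation accounts for the unequal sizes of the cells.

**Observation 13.** *Let $H$ be a symmetric stochastic matrix on $\mathcal C$ that is supported on pairs at distance $O_M(1)$. Suppose that $\nu(c)\le\sum_{c'}H(c,c')\,|c'|$ for all $c$. Then $\nu(U)\le\mathrm{cap}(U)+O_M(b)\,|\partial U|$ for all $U$.*

*Proof.* By symmetry, the terms for pairs inside $U$ cancel, so
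$$\nu(U)-\mathrm{cap}(U)\le\sum_{c\in U,\;c'\notin U}H(c,c')\,\big(|c'|-|c|\big).$$
Cell sizes differ by $O(b)$. Each nonzero term has an edge of $\partial U$ within distance $O_M(1)$ of $c$. ∎

We distinguish two cases, according to whether the grid is narrow compared with the makespan.

**Lemma 14.** *If $n_2\ge T/q$, then a plan can be computed in polynomial time.*

*Proof.* Here $T/b$ and $Z$ are $O_M(1)$. For each robot, draw a route from the fractional schedule and an independent uniform shift $\xi\in\{-M,\dots,M\}^2$. Let $x_j\in\mathbb Z^2$ be the cell of the route at time $t_j$, plus $\xi$. Write $x_j=gc_j$ with $c_j\in\mathcal C$, and set $D_j=\hat g^{-1}(x_{j+1}-x_j)$. Conditions 1 and 4 hold for every outcome, since $Mb\le T/q$.

Group the robots into *classes* by their start and destination cells. Each cell is the start cell of $O_M(1)$ classes. A class has $O_M(1)$ possible sequences $(x_0,\dots,x_Z)$, all within distance $O_M(1)$ of its start cell. For each sequence, round the expected number of robots of the class that draw it up or down, preserving the class total. Assign the sequences to the robots of the class in these numbers. Conditions 1 and 4 still hold.

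*Condition 2.* Let $W(z,D)$ be the expected image count before the shift. The fractional schedule gives $W(z,D)\le|\pi(z)|\le2b^2$. The distribution of $\xi$ is invariant under sign changes, so the expected count after the shift is $\mathbb E_\xi\,W(z-\xi,D)$. This changes by at most $2b^2/(2M+1)\le\mu b^2/4$ between adjacent $z$. Rounding alters each count by $O_M(1)$.

*Condition 3.* Let
$$H(c,c')=\Pr[\pi(c+\xi)=c']=\sum_{g\in\Gamma}\Pr[\xi=gc'-c].$$
This matrix is symmetric, because $gc'-c=-\hat g(g^{-1}c-c')$. So Observation 13 applies to the expected cell counts at time $t_j$.

Rounding a class changes $\nu_j(U)$ only if its possible cells $c_j$ lie both inside and outside $U$. In that case its start cell is within distance $O_M(1)$ of an edge of $\partial U$. The total change is therefore $O_M(|\partial U|)$. ∎

In a narrow grid, the number of legs is unbounded. On the other hand, vertical positions no longer matter, so we can round using quantiles.

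**Lemma 15.** *If $n_2<T/q$, then a plan can be computed in polynomial time.*

*Proof.* Here $K_2\le2M$. In this proof, rows and columns are those of $\mathcal C$, and $\pi$ also denotes the folding of column indices.

Cut the horizontal axis of the grid into intervals of length $\lceil T/q\rceil$. Group the robots into classes by the intervals that contain their start and destination. For each robot, draw a route and a uniform shift $\xi\in\{-M,\dots,M\}$. Let $x_j$ be the column of the route at time $t_j$, plus $\xi$.

The columns $\pi(x_j)$ of a class stay in a range of horizontal extent $O(T)$ around its start interval. We call the cells in this range the *region* of the class. Each cell lies in $O(q^2)$ regions.

Fix a class with $k'$ robots. For $i\in\mathbb Z$, let $p_j(i)$ be the expected number of its robots with $\pi(x_j)=\pi(i)$. This is the average, over the window $[i-M,i+M]$, of the expected numbers of images per column before the shift. Each of these numbers is at most $2K_2b^2$. Between $t_j$ and $t_{j+1}$, only images within $J$ columns of an end of the window can enter or leave it. Hence
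$$|p_j(i)-p_j(i+1)|,\;|p_j(i)-p_{j+1}(i)|=O_q(K_2b^2/M).\tag{5}$$

Define $F_j(-1)=0$ and $F_j(i)-F_j(i-1)=p_j(i)$ for all $i\in\mathbb Z$. Let $I_j(i)$ be the real interval $(F_j(i-1),F_j(i)]$. The intervals for $0\le i<K_1$ partition $(0,k']$.

Number the robots of the class $1,\dots,k'$. For robot $r$, let $c_j$ be the cell in row $r\bmod K_2$ and in the column $i$ with $r\in I_j(i)$. Set $D_j=c_{j+1}-c_j$.

*Conditions 1 and 4.* Each $\pi(x_j)$ changes by at most $J-2$ from one index to the next. So for $0\le i<K_1$ we have $F_{j+1}(i+J-2)\ge F_j(i)$ and $F_j(i+J-2)\ge F_{j+1}(i)$. This gives Condition 1. Condition 4 follows from the choice of the classes and from $Mb\le n_2<T/q$.

*Condition 2.* The class contributes
$$|I_j(i)\cap I_{j+1}(i+\delta)|/K_2\pm1$$
to $N_j((i,y),(\delta,0))$. This is immediate for $(i,y)\in\mathcal C$. It extends to all of $\mathbb Z^2$, because reflection in the left or right wall acts on the intervals by $r\mapsto-r$ or $r\mapsto2k'-r$, up to endpoints and independently of $j$.

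Replacing $i$ by $i+1$ moves the four endpoints by $p_j(i)$, $p_j(i+1)$, $p_{j+1}(i+\delta)$ and $p_{j+1}(i+\delta+1)$. By (5), these amounts agree up to $O_q(K_2b^2/M)$. Summing over the $O(q^2)$ relevant classes, $N_j$ changes by $O_q(b^2/M+1)\le\mu b^2/2$ between adjacent points.

*Condition 3.* Let $\nu^*(i,y)$ be the sum of $p_j(i)/K_2$ over all classes. Observation 13 applies to $\nu^*$, with $H((i,y),(i',y'))=\Pr[\pi(i+\xi)=i']/K_2$.

On any run of consecutive cells in one row, the contributions of a class to $\nu_j$ and to $\nu^*$ differ by at most $1$. Suppose that the region of the class contains $e$ edges of $\partial U$. If $e=0$, its two contributions on $U$ are equal. Otherwise, $U$ meets the region in at most $K_2+e$ runs. Summing over the classes gives $|\nu_j(U)-\nu^*(U)|=O_M(|\partial U|)$. ∎

### 4.2 Turning a Plan into a Schedule

It remains to remove the overflow from the cells.

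**Lemma 16.** *From a plan one can compute configurations $P_0,\dots,P_Z$ such that consecutive ones form smooth legs, and $P_j$ places each robot in its cell $c_j$ or in an adjacent cell.*

*Proof.* Fix $j$, and let $\gamma=O_M(b)$ be an integer such that $\nu_j(U)\le\mathrm{cap}(U)+\gamma|\partial U|$ for all $U$. Consider the cell grid with edge capacities $\gamma$, where each cell $c$ has supply $\nu_j(c)$ and can absorb $|c|$. By the max-flow min-cut theorem, all the supply can be routed. Thus there is an integral antisymmetric flow $\varphi$ with $|\varphi|\le\gamma$ and
$$\nu_j(c)-\sum_{c'}\varphi(c,c')\le|c|\qquad\text{for all }c .$$

While some $\varphi(c,c')$ is positive and the inequality for $c$ is strict, decrease $\varphi(c,c')$ by one. This preserves all the inequalities. At the end, every cell with outgoing flow satisfies its inequality with equality, so $\nu_j(c)\ge|c|-4\gamma\ge4\gamma$. We can therefore reassign $\varphi(c,c')$ of its own robots to each neighbor $c'$ with $\varphi(c,c')>0$. No cell is now overfull. Obtain $P_j$ by placing the robots arbitrarily in their cells.

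In the leg from $P_j$ to $P_{j+1}$, a robot that was reassigned at neither end keeps its type $D_j$. Every other robot receives the difference of its two actual cells as its type. This difference has norm at most $J$. Each image count changes by $O_q(\gamma)\le\mu b^2/4$, so the leg is smooth. ∎

We now have everything needed for the main theorem.

*Proof of Theorem 1.* Compute a fractional schedule of makespan $T=\mathrm{FRAC}$. If $T$ is below the constant required in this section, then so is $d$, and Lemma 6 gives a schedule of constant makespan.

Otherwise, compute a plan by Lemma 14 or Lemma 15, and configurations $P_0,\dots,P_Z$ by Lemma 16. Use Lemma 6 to move from the start to $P_0$, and from $P_Z$ to the destination, in $O(T/q)$ steps each. Execute the $Z$ legs by Theorem 11. Since $q^2b\le Mb\le T/q$, the makespan is at most
$$O(T/q)+\Big(\frac{T}{(q^2-q-4)\,b}+1\Big)\big(q^2b+O(qb)\big)=\big(1+O(1/q)\big)\,T .$$
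The hidden constant is absolute, so $q=O(1/\varepsilon)$ suffices. Each step of the algorithm is an explicit construction, a linear program, a network flow computation or a call to Fact 3, on an input of size $f(\varepsilon)\cdot(n_1n_2)^{O(1)}$. ∎

## 5 Consequences

Definition 2 does not forbid swaps. So $\mathrm{FRAC}$ is also a lower bound on the makespan when adjacent robots may swap, and Theorem 1 shows that swaps give no asymptotic advantage. It is known that every permutation of an $n_1\times n_2$ grid can be realized in $n_1+2n_2$ rounds of disjoint swaps [1]. This gives the following bound, to be compared with $4n_1+8n_2$ in [10].

**Corollary 17.** *If $n_1\ge n_2\ge C_\varepsilon$, then every instance has a schedule of makespan at most $(1+\varepsilon)(n_1+2n_2)+C_\varepsilon$, computable in polynomial time.*

For random instances we obtain the exact leading constant. As in [10], we use the fact that a random instance is already almost balanced.

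**Corollary 18.** *Fix $\varepsilon>0$. On the $n\times n$ grid, choose independent, uniformly random start and destination configurations of $k\le n^2$ robots, where $k\to\infty$. With probability tending to $1$, we have $\mathrm{OPT}\ge(2-\varepsilon)n$, and a schedule of makespan at most $(2+\varepsilon)n$ is found in polynomial time.*

*Proof.* With probability tending to $1$, some robot starts within $\varepsilon n/3$ of one corner and ends within $\varepsilon n/3$ of the opposite corner. This gives the lower bound.

For the upper bound, add dummies to extend the instance to a uniformly random permutation of the grid. Fix a large integer $K$. Divide the grid into $K$ horizontal and $K$ vertical slabs of nearly equal width. For a horizontal slab $I$ and a vertical slab $I'$, the number of robots that start in $I$ and end in $I'$ is hypergeometric. With probability tending to $1$, it is $|I\cap I'|+o(n^2)$ for all $K^2$ pairs.

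Refill each horizontal slab column by column with its own robots, sorted by the vertical slab of their destination. In the resulting configuration $P'$, every robot is within $o(n)$ of its rectangle $I\cap I'$. Define $Q'$ symmetrically from the destination configuration, by refilling the vertical slabs.

By [1], the transitions from the start to $P'$ and from $Q'$ to the destination each take at most $n+2\lceil n/K\rceil$ rounds of swaps. By Lemma 6, the transition from $P'$ to $Q'$ takes $O(n/K)$ steps. Thus $\mathrm{FRAC}\le2n+O(n/K)$, and Theorem 1 applies. ∎

Finally, we return to the parameterization by the number of robots studied in [8].

**Corollary 19.** *For every $\varepsilon>0$, on grids whose sides are at least $C_{\varepsilon/2}$, a schedule of makespan at most $(1+\varepsilon)\mathrm{OPT}$ can be computed in time $2^{O_\varepsilon(\sqrt k)}\cdot(n_1n_2)^{O(1)}$.*

*Proof.* If $\mathrm{FRAC}\ge2C_{\varepsilon/2}/\varepsilon$, apply Theorem 1 with $\varepsilon/2$. Otherwise, Lemma 6 bounds $\mathrm{OPT}$ by a constant $T_0=O_\varepsilon(1)$, and we test each makespan up to $T_0$ exactly.

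Each robot has at most $5^{T_0}$ routes. Divide the grid into blocks of side $2T_0$. Two robots can conflict only if they start in the same block or in touching blocks. For some residue modulo $\lceil\sqrt k\rceil$, the block columns with that residue contain at most $\sqrt k$ starts. We branch over the routes of these robots.

The other robots split into independent vertical slabs, each at most $\sqrt k$ blocks wide. A block row of a slab contains $O(T_0^2\sqrt k)$ starts. Dynamic programming over the block rows solves each slab within the claimed time. ∎

The same dynamic program runs in polynomial time when both $n_2$ and the makespan are bounded by constants. So the NP-hardness of deciding whether $\mathrm{OPT}\le26$ [8] persists on grids whose sides exceed any given constant. Unless P = NP, no polynomial-time algorithm achieves a ratio below $27/26$ on such grids. The additive term in Theorem 1 is therefore necessary.

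## 6 Conclusion

We have shown that, on grids of sufficiently large width and height, the optimal makespan is determined up to lower-order terms by congestion alone. This gives an asymptotic approximation scheme for any number of robots and at any density. Two questions remain open.

1. How large can $\mathrm{OPT}-\mathrm{FRAC}$ be? We prove only that it is $o(\mathrm{FRAC})$ as the sides and the makespan grow. A bound of the form $O(\mathrm{FRAC}^{1-\delta})$, with moderate constants, could lead to practical algorithms.

2. Is there an asymptotic approximation scheme for grids of constant height and unbounded length, which Theorem 1 does not cover, or for the total arrival time? Our pauses move all robots, including those that have already arrived, so the latter objective appears to need a different correction step.

## References

[1] N. Alon, F. R. K. Chung, R. L. Graham. Routing permutations on graphs via matchings. *SIAM J. Discrete Math.* 7(3), 1994.

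[2] D. Bertsimas, D. Gamarnik. Asymptotically optimal algorithms for job shop scheduling and packet routing. *J. Algorithms* 33(2), 1999.

[3] O. Biham, A. A. Middleton, D. Levine. Self-organization and a dynamical transition in traffic-flow models. *Phys. Rev. A* 46, 1992.

[4] Y. Brenier. The least action principle and the related concept of generalized flows for incompressible perfect fluids. *J. Amer. Math. Soc.* 2, 1989.

[5] A. Deligkas, E. Eiben, R. Ganian, I. Kanj. Coordinated motion planning is FPT on discretized simple polygons. *ICALP 2026*. arXiv:2605.07570.

[6] A. Deligkas, E. Eiben, R. Ganian, I. Kanj, M. S. Ramanujan. Parameterized algorithms for coordinated motion planning: minimizing energy. *ICALP 2024*. arXiv:2404.15950.

[7] E. D. Demaine, S. P. Fekete, P. Keldenich, H. Meijer, C. Scheffer. Coordinated motion planning: reconfiguring a swarm of labeled robots with bounded stretch. *SIAM J. Comput.* 48(6), 2019. arXiv:1801.01689.

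[8] E. Eiben, R. Ganian, I. Kanj. The parameterized complexity of coordinated motion planning. *SoCG 2023*. arXiv:2312.07144.

[9] T. Geft. Fine-grained complexity analysis of multi-agent path finding on 2D grids. *SoCS 2023*. arXiv:2305.16303.

[10] T. Guo, J. Yu. Expected 1.x makespan-optimal multi-agent path finding on grid graphs in low polynomial time. arXiv:2408.05385, 2024.

[11] A. Shnirelman. Generalized fluid flows, their approximation and applications. *Geom. Funct. Anal.* 4, 1994.

[12] J. Yu. Average case constant factor time and distance optimal multi-robot path planning in well-connected environments. arXiv:1706.07255, 2017.

[13] J. Yu. Constant factor time optimal multi-robot routing on high-dimensional grids in mostly sub-quadratic time. arXiv:1801.10465, 2018.

[14] J. Yu, S. M. LaValle. Multi-agent path planning and network flow. *WAFR 2012*.

[15] J. Yu, S. M. LaValle. Optimal multi-robot path planning on graphs: complete algorithms and effective heuristics. *IEEE Trans. Robotics* 32(5), 2016. arXiv:1507.03290.
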